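\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Inv}{\mathfrak{I}}
\newcommand{\CFm}{\mathit{CF}^-}
\newcommand{\HFc}{\mathit{HF}_{\mathrm{conn}}}
\newcommand{\Cc}{C_{\mathrm{conn}}}
\DeclareMathOperator{\im}{im}

\title[Connected Floer Homology via the Bockstein Spectral Sequence]{Connected Floer Homology of Seifert Sums via the Bockstein Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai determined the connected Heegaard Floer homology of every 3-manifold whose $\iota$-complex is locally equivalent to a shifted linear combination of the basic complexes $X_i$. This covers all linear combinations of Seifert fibered homology spheres. We give a short proof of his theorem which needs no model complex and no induction on the number of summands. The answer is read off from the Tate cohomology of $\iota$ on the pages of the Bockstein spectral sequence. The same argument gives an intrinsic criterion for a local equivalence class to lie in the span of the $X_i$.
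\end{abstract}

\maketitle

\section{Introduction and Results}\label{sec:1}

Involutive Heegaard Floer homology, introduced by Hendricks and Manolescu \cite{HM}, is one of the main tools for studying the homology cobordism group. To a rational homology sphere $Y$ with a self-conjugate $\mathrm{spin}^c$-structure $\s$ it assigns a chain complex over $\ff[U]$ with a homotopy involution $\iota$. Hendricks, Manolescu, and Zemke \cite{HMZ} organized such complexes, up to local equivalence, into a group $\Inv_\Q$, in which the class $h(Y,\s)$ is a homology cobordism invariant. From this class, Hendricks, Hom, and Lidman \cite{HHL} extracted a graded $\ff[U]$-module $\HFc(Y,\s)$, the connected Floer homology, following an idea of Stoffregen \cite{Sto}.

Dai and Stoffregen \cite{DS}, building on \cite{DM}, showed that if $Y$ is a linear combination of Seifert fibered homology spheres, then up to grading shift $h(Y,\s)$ lies in the subgroup $\mathfrak{X}$ spanned by certain three-generator complexes $X_1, X_2, \dots$. The connected homology of same-sign sums of the $X_i$, and of graded roots, was found in \cite{HHL}. Dai \cite{Dai} then computed it for all of $\mathfrak{X}$. For a combination of $n$ terms, he builds a representative with $2n+1$ generators, one term at a time. The inductive step requires a new differential and two explicit local maps, each verified by a case analysis. He then computes the homology of this representative, and shows by a further induction that it cannot be reduced. Dai, Hom, Stoffregen, and Truong \cite[Theorem 8.1]{DHST} later proved a counterpart of this result within their theory of almost $\iota$-complexes and standard complexes.

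Here we prove Dai's theorem without constructing a representative. The argument has three steps.
\begin{enumerate}
\item For a tensor product of the $X_i$ and their duals, $\iota$ permutes a basis of each page of the Bockstein spectral sequence and fixes exactly one basis vector. For parity reasons, the connected complex inherits this property.
\item For any connected complex, $\iota$ acts trivially on the image of each Bockstein differential. Otherwise a map of the form $1 + \iota p + p\iota$ would shrink the complex further.
\item Given these two facts, two short exact sequences determine the number of towers of each length in each grading.
\end{enumerate}

Several of the ingredients have precedents. In \cite[Section 7]{DHST}, the homology of $1+\iota$ modulo $U$ is used to study a ``pivotal'' homomorphism. The first step applies that idea to every page, and our terminology comes from there. The modules which appear are the endotrivial modules of Dade \cite{Dade} for the group $\ZZ/2$. The map $\iota p + p \iota$ is a transfer, used as in Higman's criterion for projectivity \cite{Hig}. For graded roots, the cancellation of towers in pairs already appears in \cite[Corollary 1.17]{HHL}. From Floer theory, our proofs use only the group structure of $\Inv_\Q$ and the foundational facts from \cite[Section 3]{HHL} stated in Section~\ref{sec:2.2}.

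\subsection{Statement of Results}\label{sec:1.1}
Throughout, $\ff = \ZZ/2$, the variable $U$ has degree $-2$, and the shift $[k]$ lowers gradings by $k$. The \emph{tower} $\T_j(l)$ of \emph{length} $l$ is the module $\ff[U]/U^l$ with generator in grading $j$. Consider a linear combination
\begin{equation}\label{eq:X}
X = \epsilon_1 X_{i_1} + \cdots + \epsilon_n X_{i_n}, \qquad \epsilon_k = \pm 1, \quad i_1 \geq \cdots \geq i_n \geq 1,
\end{equation}
which is \emph{maximally simplified}, in the sense that equal indices carry equal signs.

Dai associates to $X$ a direct sum $\mathcal{H}(X)$ of $n$ towers, the $k$th of which has length $i_k$. The \emph{head} of the $k$th tower is its highest element if $\epsilon_k = 1$ and its lowest element if $\epsilon_k = -1$. The \emph{tail} is the opposite end. The first head has grading $0$ if $\epsilon_1 = 1$ and grading $1$ if $\epsilon_1 = -1$. Each later head lies one below the preceding tail if both signs are positive, one above it if both are negative, and level with it if the signs differ.

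\begin{thm}[{\cite[Theorem 1.1]{Dai}}]\label{thm:1.1}
Let $\s$ be a self-conjugate $\mathrm{spin}^c$-structure on a rational homology sphere $Y$. If $h(Y,\s) = X[-d(Y,\s)]$ with $X$ as in \eqref{eq:X}, then
\[
\HFc(Y,\s) \cong \mathcal{H}(X)[-d(Y,\s)+1].
\]
\end{thm}

We also recover Dai's converse statement.

\begin{thm}[{\cite[Theorem 1.2]{Dai}}]\label{thm:1.2}
If $h(Y,\s)$ lies in $\mathfrak{X}$ up to grading shift, then it is determined by $\HFc(Y,\s)$ and $d(Y,\s)$.
\end{thm}

Not every homology sphere has its class in $\mathfrak{X}$ up to shift \cite{HHSZ}. The property in step (1) turns out to decide membership. We have not seen the following criterion stated elsewhere.

\begin{thm}\label{thm:1.3}
An element of $\Inv_\Q$ lies in $\mathfrak{X}$ up to grading shift if and only if $1+\iota$ has one-dimensional homology on every page of the Bockstein spectral sequence of its connected complex.
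\end{thm}

\medskip
\noindent {\bf Organization of the paper.} Section~\ref{sec:2} collects definitions and standard algebra. Step (1) is carried out in Section~\ref{sec:3}. Section~\ref{sec:4} contains steps (2) and (3) and the proof of Theorem~\ref{thm:1.1}. Theorems~\ref{thm:1.2} and \ref{thm:1.3} are deduced in Section~\ref{sec:5}.

\section{Background}\label{sec:2}

\subsection{Involutive Floer Homology}\label{sec:2.1}
By a \emph{complex} we mean a finitely generated free chain complex over $\ff[U]$, graded by a coset of $\ZZ$ in $\Q$. Chain maps preserve gradings. An \emph{$\iota$-complex} is a complex $C$ with $U^{-1}H_*(C) \cong \ff[U,U^{-1}]$ up to shift, together with a chain map $\iota \colon C \to C$ such that $\iota^2 \simeq 1$. We put
\[
\omega = 1 + \iota, \qquad \text{so that } \omega^2 \simeq 0.
\]
A \emph{local map} is a chain map which commutes with $\iota$ up to homotopy and induces an isomorphism on $U^{-1}H_*$. Two $\iota$-complexes are \emph{locally equivalent} if there are local maps in both directions. The equivalence classes form the abelian group $\Inv_\Q$, with sum given by tensor product, negative by the dual, and zero by $\ff[U]$ generated in grading $0$ \cite[Section 8]{HMZ}. The element $h(Y,\s)$ is the class of $(\CFm(Y,\s),\iota)[-2]$.

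For $i \geq 1$, the $\iota$-complex $X_i$ has generators $\alpha, \iota\alpha$ in grading $0$ and $\beta = \iota\beta$ in grading $1-2i$, with
\[
\partial \beta = U^i(\alpha + \iota\alpha), \qquad \partial\alpha = \partial(\iota\alpha) = 0.
\]
Its dual $-X_i$ has generators $\alpha^*, \iota\alpha^*$ in grading $0$ and $\beta^* = \iota\beta^*$ in grading $2i-1$, with $\partial\alpha^* = \partial(\iota\alpha^*) = U^i\beta^*$ and $\partial\beta^* = 0$.

\subsection{Connected Floer Homology}\label{sec:2.2}
A \emph{self-local equivalence} of an $\iota$-complex $C$ is a local map $C \to C$. Choose one, $f$, whose kernel is maximal under inclusion. The \emph{connected complex} is $\Cc = \im f$. We use the following facts from \cite[Lemmas 3.3, 3.4, 3.7 and Proposition 3.10]{HHL}. Such an $f$ exists, and $\Cc$ is an $\iota$-complex for which there are local maps
\begin{equation}\label{eq:retract}
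f \colon C \to \Cc, \qquad \sigma \colon \Cc \to C, \qquad \text{with } f\sigma = 1.
\end{equation}
(Here $\sigma$ is the inverse of $f|_{\im f}$.) Up to homotopy equivalence of $\iota$-complexes, $\Cc$ depends only on the local equivalence class of $C$. By definition, $\HFc(Y,\s)$ is the torsion submodule of $H_*(\Cc)$ for $C = \CFm(Y,\s)$, shifted by $[-1]$.

Note that \emph{every self-local equivalence $u$ of $\Cc$ is an isomorphism}. Indeed, $\sigma u f$ is a self-local equivalence of $C$ whose kernel contains $\ker f$, and so equals $\ker f$. Hence $u$ is injective. It is bijective because $\Cc$ is finite-dimensional in each grading.

\subsection{The Bockstein Spectral Sequence}\label{sec:2.3}
For $l \geq 0$, let $K_j(l)$ be the complex on two generators $x, y$ with $\partial x = U^l y$, where $y$ has grading $j$. Its homology is $\T_j(l)$. By Smith normal form, every complex is a direct sum of complexes $K_j(l)$ and complexes of rank one. For an $\iota$-complex there is exactly one summand of rank one.

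The Bockstein spectral sequence of a complex $C$ is the spectral sequence of its $U$-adic filtration; see \cite{Bro} or \cite[Chapter 10]{McC}. Explicitly, let $Z^r = \{z \in C : \partial z \in U^rC\}$, and for $r \geq 1$ set
\[
E^r(C) = Z^r/(UZ^{r-1} + U^{1-r}\partial Z^{r-1}), \qquad d^r[z] = [U^{-r}\partial z], \qquad B^r(C) = \im d^r.
\]
Each page is a graded vector space, and $d^r$ raises the grading by $2r-1$. Subscripts will denote graded pieces. We need three standard properties.

\begin{itemize}
\item[(B1)] There are natural isomorphisms $E^1 \cong H_*(C/UC)$ and $E^{r+1} \cong H_*(E^r,d^r)$. In particular, homotopic chain maps induce the same map on every page.
\item[(B2)] Decompose $C$ as above. Then $E^r$ has a basis consisting of the generators of the rank-one summands and the generators $x,y$ of the summands $K_j(l)$ with $l \geq r$. If $l = r$ then $d^r x = y$, and $d^r$ kills the remaining basis vectors. Thus $\dim B^r_j$ is the multiplicity of $\T_j(r)$ in $H_*(C)$.
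\item[(B3)] The rule $[z]\otimes[z'] \mapsto [z \otimes z']$ defines a natural isomorphism $E^r(C) \otimes E^r(C') \cong E^r(C \otimes C')$.
\end{itemize}
Property (B2) follows by evaluating the definition on each summand. The map in (B3) commutes with $d^r$ by the Leibniz rule, so (B1) and the K\"unneth theorem over $\ff$ show that it is an isomorphism on each page in turn.

If $C$ is an $\iota$-complex, then by (B1) the map $\iota$ induces a true involution on each page, commuting with $d^r$, and local maps induce equivariant maps. By (B2), each page has odd dimension.

\subsection{Tate Cohomology}\label{sec:2.4}
Let $V$ be a finite-dimensional graded vector space with a grading-preserving involution $\iota$. Then $\omega^2 = 0$ on $V$, and the Tate cohomology of $V$ is the graded vector space
\[
H_\omega(V) = \ker\omega/\im\omega.
\]
\begin{itemize}
\item[(T1)] The space $V$ has a homogeneous basis permuted by $\iota$, and the fixed vectors in any such basis give a basis of $H_\omega(V)$. Consequently $\dim H_\omega(V) \equiv \dim V \pmod 2$, and $H_\omega(V \otimes W) \cong H_\omega(V) \otimes H_\omega(W)$ for the diagonal involution.
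\item[(T2)] An equivariant short exact sequence gives an exact triangle of the three groups $H_\omega$. If one of these has dimension $e \in \{0,1\}$, then the dimensions of the other two differ by exactly $e$.
\end{itemize}
Here (T1) comes from the Jordan form of $\omega$. In (T2), if the maps into and out of one term have ranks $a$ and $b$, then that term has dimension $a+b$, and the dimensions of the other two differ by $|a-b|$.

\section{Pivots}\label{sec:3}

\begin{defn}\label{defn:3.1}
An $\iota$-complex $C$ is \emph{pivoted} if $H_\omega(E^r(C))$ is one-dimensional for every $r \geq 1$. Its grading $g_r(C)$ is then called the \emph{$r$th pivot} of $C$.
\end{defn}

\begin{lem}\label{lem:3.2}
\leavevmode
\begin{enumerate}
\item[(a)] The complex $\pm X_i$ is pivoted, with $g_r = \pm(1-2i)$ for $r \leq i$ and $g_r = 0$ for $r > i$.
\item[(b)] If $C$ and $C'$ are pivoted, then so is $C \otimes C'$, and $g_r(C \otimes C') = g_r(C) + g_r(C')$.
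\item[(c)] If $C$ is pivoted, then so is $\Cc$, with the same pivots.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The complex is the sum of a rank-one complex generated in grading $0$ and some $K_j(i)$. For $r > i$, the page $E^r$ is therefore one-dimensional and lies in grading $0$. For $r \leq i$, the three given generators form a basis of $E^r$. They are permuted by $\iota$, and only $\beta$ (respectively $\beta^*$) is fixed.

(b) Combine (B3) and (T1).

(c) The maps \eqref{eq:retract} make $E^r(\Cc)$ an equivariant direct summand of $E^r(C)$. So $H_\omega(E^r(\Cc))$ is a graded summand of the one-dimensional space $H_\omega(E^r(C))$. It is nonzero by (T1), since $E^r(\Cc)$ has odd dimension.
\end{proof}

\section{Connected Homology}\label{sec:4}

The following lemma holds for all $\iota$-complexes, pivoted or not.

\begin{lem}\label{lem:4.1}
For every $r \geq 1$, the involution $\iota$ acts as the identity on $B^r(\Cc)$.
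\end{lem}

\begin{proof}
Suppose that $b \in B^r_j(\Cc)$ and $\omega b \neq 0$. Decompose $\Cc$ as in Section~\ref{sec:2.3}. By (B2), the summands isomorphic to $K_j(r)$ add up to a copy of $\ff^m \otimes K_j(r)$, where $\ff^m$ is identified with $B^r_j$. Choose a linear map $A \colon \ff^m \to \ff^m$ sending $\omega b$ to $b$. Let $p \colon \Cc \to \Cc$ be the chain map equal to $A \otimes 1$ on $\ff^m \otimes K_j(r)$ and to zero on the other summands. Then $p(\omega b) = b$ on $E^r$. Also $p$ induces zero on $U^{-1}H_*$, because $K_j(r)$ has torsion homology. Now set
\[
u = 1 + \omega p + p\omega.
\]
This chain map induces the identity on $U^{-1}H_*$. Since $\omega^2 \simeq 0$, we have
\[
\omega u \simeq \omega + \omega p \omega \simeq u\omega.
\]
Thus $u$ is a self-local equivalence of $\Cc$, and hence an isomorphism by Section~\ref{sec:2.2}. But on $E^r$ we have
\[
u(\omega b) = \omega b + \omega p(\omega b) + p(\omega^2 b) = \omega b + \omega b = 0,
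\]
a contradiction.
\end{proof}

We can now compute the connected homology of any pivoted complex.

\begin{thm}\label{thm:4.2}
Let $C$ be pivoted, with pivots $g_1, g_2, \dots$, and let $r \geq 1$. Then $g_r \equiv g_{r+1} \pmod{2r-1}$. The tower $\T_j(r)$ occurs in $H_*(\Cc)$ exactly once if
\[
j \equiv g_r \pmod{2r-1} \qquad \text{and} \qquad \min(g_r,g_{r+1}) < j \leq \max(g_r,g_{r+1}),
\]
and does not occur otherwise.
\end{thm}

\begin{proof}
We work in the spectral sequence of $\Cc$, which has pivots $g_1, g_2, \dots$ by Lemma~\ref{lem:3.2}(c). Put $s = 2r-1$ and $N = \ker d^r$, and let
\[
b_j = \dim H_\omega(B^r_j), \qquad n_j = \dim H_\omega(N_j).
\]
By Lemma~\ref{lem:4.1}, $b_j = \dim B^r_j$. By (B2), this is the multiplicity we want. Apply (T2) to the equivariant short exact sequences
\[
0 \to B^r_j \to N_j \to E^{r+1}_j \to 0, \qquad 0 \to N_j \to E^r_j \xrightarrow{\,d^r\,} B^r_{j+s} \to 0.
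\]
This gives
\[
|b_j - n_j| = \begin{cases} 1 & \text{if } j = g_{r+1}, \\ 0 & \text{otherwise,} \end{cases}
\qquad
|n_j - b_{j+s}| = \begin{cases} 1 & \text{if } j = g_r, \\ 0 & \text{otherwise.} \end{cases}
\]
For each residue class of gradings modulo $s$, consider the sequence
\[
\dots,\ b_{j-s},\ n_{j-s},\ b_j,\ n_j,\ b_{j+s},\ n_{j+s},\ \dots.
\]
Its terms are non-negative integers, and all but finitely many are zero. Among all of these sequences together, the value changes at exactly two steps, each time by one. Both steps must therefore belong to the same sequence, which rises from $0$ to $1$ at the earlier step and returns to $0$ at the later one. One step lies between $b_{g_r}$ and $b_{g_r+s}$, and the other between $b_{g_{r+1}}$ and $b_{g_{r+1}+s}$. Hence $g_r \equiv g_{r+1} \pmod s$, and $b_j$ is $1$ for the stated values of $j$ and $0$ for all others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.1}]
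We first write $\mathcal{H}(X)$ in closed form. Let $\gamma_0 = 0$ and $\gamma_k = \gamma_{k-1} + \epsilon_k(1-2i_k)$. Then
\begin{equation}\label{eq:closed}
\mathcal{H}(X) = \bigoplus_{k=1}^n \T_{\max(\gamma_{k-1},\gamma_k)}(i_k).
\end{equation}
Indeed, the $k$th tower on the right runs from grading $\max(\gamma_{k-1},\gamma_k)$ down to $\min(\gamma_{k-1},\gamma_k)+1$. Its head thus has grading $\gamma_{k-1} + (1-\epsilon_k)/2$, and its tail has grading $\gamma_k + (1+\epsilon_k)/2$. So the first head has grading $(1-\epsilon_1)/2$, and the $k$th head lies $(\epsilon_{k-1}+\epsilon_k)/2$ below the preceding tail. These are the rules of Section~\ref{sec:1.1}.

Let $C$ be the tensor product of the complexes $\epsilon_k X_{i_k}$. By Lemma~\ref{lem:3.2}, it is pivoted, with
\begin{equation}\label{eq:pivots}
g_r = \sum_{k \,:\, i_k \geq r} \epsilon_k(1-2i_k).
\end{equation}
Fix $r$. Let $a$ and $a'$ be the numbers of $k$ with $i_k > r$ and with $i_k \geq r$, respectively. Then $g_{r+1} = \gamma_a$ and $g_r = \gamma_{a'}$, and $i_k = r$ exactly when $a < k \leq a'$. The signs $\epsilon_k$ agree on this range, so $\gamma_a, \dots, \gamma_{a'}$ is an arithmetic progression with step $\pm(2r-1)$. By Theorem~\ref{thm:4.2}, $H_*(\Cc)$ has one tower of length $r$ starting at each term of this progression except the smallest, and no others of that length. These terms are the numbers $\max(\gamma_{k-1},\gamma_k)$ for $a < k \leq a'$. By \eqref{eq:closed}, the torsion submodule of $H_*(\Cc)$ is therefore $\mathcal{H}(X)$.

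Finally, the hypothesis says that $\CFm(Y,\s)$ is locally equivalent to $C[-d(Y,\s)+2]$. The shift by $[-1]$ in the definition of $\HFc$ gives $\HFc(Y,\s) \cong \mathcal{H}(X)[-d(Y,\s)+1]$.
\end{proof}

\section{Examples and Applications}\label{sec:5}

\begin{examp}
For $X = 2X_4 - 2X_2 + X_1$, formula \eqref{eq:pivots} gives
\[
g_r = 0 \ \ (r \geq 5), \qquad g_4 = g_3 = -14, \qquad g_2 = -8, \qquad g_1 = -9.
\]
The pivot falls from $0$ to $-14$ in steps of $7$, rises to $-8$ in steps of $3$, and then falls by $1$. Each step contributes a tower starting at its upper end, so
\[
\mathcal{H}(X) = \T_0(4) \oplus \T_{-7}(4) \oplus \T_{-11}(2) \oplus \T_{-8}(2) \oplus \T_{-8}(1).
\]
\end{examp}

\begin{proof}[Proof of Theorem~\ref{thm:1.2}]
Write $h(Y,\s) = X[-d(Y,\s)]$ with $X = \sum_r c_rX_r$. By Theorem~\ref{thm:1.1}, the given data determine $\mathcal{H}(X)$, in which the number of towers of length $r$ is $|c_r|$. Suppose that $c_i$ is known for all $i > r$. Then $g_{r+1}$ is known by \eqref{eq:pivots}. If $c_r \neq 0$, the highest tower of length $r$ starts in grading $\max(g_r,g_{r+1})$, and this equals $g_{r+1}$ exactly when $c_r > 0$. Thus the coefficients can be recovered in descending order.
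\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1.3}]
A shifted element of $\mathfrak{X}$ has a pivoted connected complex by Lemma~\ref{lem:3.2}. Conversely, let $C$ be any pivoted $\iota$-complex, shifted so that its rank-one summand is generated in grading $0$. By (B2), $g_r(C) = 0$ for large $r$. By Theorem~\ref{thm:4.2}, the numbers
\[
c_r = \frac{g_{r+1}(C) - g_r(C)}{2r-1}
\]
are integers, and almost all of them vanish. Let $X = \sum_r c_rX_r$. By Lemma~\ref{lem:3.2}, the complex $C \otimes (-X)$ is pivoted, and a telescoping sum shows that all of its pivots are zero. Theorem~\ref{thm:4.2} then shows that its connected complex has torsion-free homology. This connected complex is therefore homotopy equivalent to a single copy of $\ff[U]$, generated in grading $0$ because the pivots vanish. The only involution on $\ff[U]$ is the identity. Hence $C = X$ in $\Inv_\Q$.
\end{proof}

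\begin{thebibliography}{DHST}

\bibitem[Bro]{Bro} W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2) \textbf{74} (1961), 24--51.

\bibitem[Dad]{Dade} E.~C.~Dade, \emph{Endo-permutation modules over $p$-groups, I}, Ann. of Math. (2) \textbf{107} (1978), 459--494.

\bibitem[Dai]{Dai} I.~Dai, \emph{Connected Heegaard Floer homology of sums of Seifert fibrations}, Algebr. Geom. Topol. \textbf{19} (2019), 2535--2574; arXiv:1804.06058.

\bibitem[DHST]{DHST} I.~Dai, J.~Hom, M.~Stoffregen, and L.~Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. \textbf{172} (2023), 2365--2432; arXiv:1810.06145.

\bibitem[DM]{DM} I.~Dai and C.~Manolescu, \emph{Involutive Heegaard Floer homology and plumbed three-manifolds}, arXiv:1704.02020.

\bibitem[DS]{DS} I.~Dai and M.~Stoffregen, \emph{On homology cobordism and local equivalence between plumbed manifolds}, arXiv:1710.08055.

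\bibitem[HHL]{HHL} K.~Hendricks, J.~Hom, and T.~Lidman, \emph{Applications of involutive Heegaard Floer homology}, J. Inst. Math. Jussieu \textbf{20} (2021), 187--224. Numbering follows arXiv:1802.02008.

\bibitem[HHSZ]{HHSZ} K.~Hendricks, J.~Hom, M.~Stoffregen, and I.~Zemke, \emph{Surgery exact triangles in involutive Heegaard Floer homology}, arXiv:2011.00113.

\bibitem[HM]{HM} K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017), 1211--1299.

\bibitem[HMZ]{HMZ} K.~Hendricks, C.~Manolescu, and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. (N.S.) \textbf{24} (2018), 1183--1245.

\bibitem[Hig]{Hig} D.~G.~Higman, \emph{Modules with a group of operators}, Duke Math. J. \textbf{21} (1954), 369--376.

\bibitem[McC]{McC} J.~McCleary, \emph{A user's guide to spectral sequences}, second edition, Cambridge University Press, 2001.

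\bibitem[Sto]{Sto} M.~Stoffregen, \emph{Pin(2)-equivariant Seiberg--Witten Floer homology of Seifert fibrations}, Compos. Math. \textbf{156} (2020), 199--250.

\end{thebibliography}

\end{document}
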